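# Large Kernels for the Paneitz and GJMS Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that topology does not restrict the size of the kernel of a GJMS operator. On every closed connected manifold of dimension $n\ge3$ and for every $k\le n/2$, the spectrum of $P_k$ in a bounded interval can be prescribed with arbitrary multiplicities, apart from the constants if $n=2k$. In particular, the Paneitz operator of any closed connected four-manifold, $S^4$ included, can have a kernel of any positive dimension. The main tool is a Gluing Theorem for connected sums with many small spheres, each of which is about to acquire a kernel.

## 1. Introduction

The GJMS operator $P_k$ [GJMS] is a conformally covariant modification of the $k$-th power of the Laplacian. For $k=1$ it is the conformal Laplacian and for $k=2$ the Paneitz operator. On a closed manifold, the dimension of its kernel and the number of its negative eigenvalues depend only on the conformal class. One would like to know which values these invariants take on a given manifold.

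The kernel is especially important when $n=2k$. It then contains the constants, and the existence theorems for constant $Q$-curvature of Chang–Yang [CY] and Djadli–Malchiodi [DM] assume that it contains nothing else. Further elements constrain the prescription of $Q$-curvature [Go2]. Gursky [Gu] ruled them out on four-manifolds with nonnegative Yamabe invariant and nonnegative total $Q$-curvature. They do occur in Singer's example, the product of the unit 2-sphere with a hyperbolic surface (see [CKL]).

Canzani, Gover, Jakobson and Ponge [CGJP] studied both invariants. Using work of Lohkamp [L], they proved that $P_1$ can have arbitrarily many negative eigenvalues on any closed manifold of dimension at least 3. For $k\ge2$ their results concern certain Einstein and Heisenberg manifolds.

The smallest kernels are better understood. Generically $P_1$ is invertible [GHJL], and Chen, Kao and Lien [CKL] recently proved the genericity conjecture of Branson and Gover. These results leave the following open.

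**Question.** *Let $M$ be a closed manifold of dimension $n\ge 2k$. Are the dimension of $\ker P_k$ and the number of negative eigenvalues unbounded as the conformal class varies? Which dimensions occur?*

We answer it as follows.

**Theorem 4.1.** *Let $M$ be a closed connected manifold of dimension $n\ge3$ and let $1\le k\le n/2$. Let $\nu,N\ge0$ be integers, let $\Lambda>0$, and let $\lambda_1\le\dots\le\lambda_N$ lie in $(-\Lambda,\Lambda)$.*

*Then $M$ has a smooth Riemannian metric for which*

1. *the eigenvalues of $P_k$ in $[-\Lambda,\Lambda]$, counted with multiplicity, are exactly $\lambda_1,\dots,\lambda_N$, together with the eigenvalue $0$ of the constants if $n=2k$;*
2. *at least $\nu$ eigenvalues lie below $-\Lambda$.*

**Corollary.** *Every integer $N\ge0$ ($N\ge1$ if $n=2k$) is the dimension of $\ker P_k$ for some conformal class on $M$.*

The construction is local. Outside any given ball, the metric can be taken to be a constant multiple of any given real-analytic metric, or of any given metric whose kernel is trivial (consists of the constants if $n=2k$).

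The main point is the case $k\ge2$. For $k=1$ one might also combine Lohkamp's methods with those of [CdV]. The theorem does not cover odd $n<2k$, and it bounds the number of eigenvalues below $-\Lambda$ only from below.

The plan of proof comes from Bär's construction of harmonic spinors [B]. He flattens the metric near a point, attaches a sphere on which an eigenvalue passes through zero, and shows by a gluing theorem that the crossing survives. This produces a kernel, but does not control its dimension. An $N$-dimensional kernel imposes $N(N+1)/2$ conditions.

We therefore attach many spheres and keep track of their interaction. To leading order it is a finite matrix. Its off-diagonal entries are values of the Green's function, and its diagonal is adjusted by the sizes of the spheres. For suitable attaching points this matrix has a large kernel that persists under perturbation.

Several other ingredients are borrowed. Point interactions as limits of nearly resonant scatterers go back to Albeverio and Høegh-Krohn [AH]. Stable multiplicities and the final rescaling are due to Colin de Verdière [CdV], following Arnold. Symmetry as a source of multiplicity appears in [BC], and negative directions on hyperbolic products in [CGJP].

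Section 2 contains the Gluing Theorem. In Section 3 we construct the spheres and the matrices to which it will be applied. Section 4 proves Theorem 4.1.

## 2. The Gluing Theorem

Throughout, $n\ge3$, $1\le k\le n/2$, and $M$ is closed and connected. We write $P_g$ for $P_k$ and call $n=2k$ the *critical case*. We use the following facts from [GJMS, GZ, Go1], with the convention $\Delta\ge0$.

- **(P1)** $P_g$ is a natural, real, formally self-adjoint differential operator with leading part $\Delta_g^k$. It equals $\Delta_g^k$ where $g$ is flat.
- **(P2)** $P_{e^{2\omega}g}=e^{-(n/2+k)\omega}P_g\,e^{(n/2-k)\omega}$. In the critical case $P_g1=0$.
- **(P3)** If $\mathrm{Ric}=(n-1)\kappa g$, then
$$P_g=\prod_{i=1}^k\Big(\Delta_g+\kappa\big(\tfrac{n(n-2)}4-i(i-1)\big)\Big).$$

Let $\mathcal H(M)$ be the Sobolev space $H^k(M)$, taken modulo constants in the critical case. It carries the symmetric form
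$$E_g(u,v)=\int_M v\,P_gu\;d\mathrm{vol}_g .$$
From now on, kernels and eigenvalues refer to $\mathcal H(M)$, so the constants are disregarded in the critical case. The *index* is the number of negative eigenvalues. We call $g$ *nondegenerate* if $\ker E_g=0$. By (P3), the round sphere has $E_g>0$.

To treat both cases together, put
$$\gamma=n-2k,\quad \ell_xu=u(x)\qquad\text{if }n>2k,$$
$$\gamma=2,\quad \ell_xu=du(x)\qquad\text{if }n=2k.$$
We say that $u$ is *visible at $x$* if $\ell_xu\neq0$.

The fundamental solution $G_0$ of $\Delta^k$ on $\mathbb R^n$ is $c_0|x|^{2k-n}$ if $n>2k$ and $-c_0\log|x|$ if $n=2k$, with $c_0>0$. Applying $\ell$ in both variables to $G_0(x-y)$ gives $K^\flat(x-y)$, where
$$K^\flat(x)=\frac{c_0}{|x|^{\gamma}}\quad(n>2k),\qquad K^\flat(x)=\frac{c_0}{|x|^2}\Big(\mathrm{Id}-2\frac{xx^T}{|x|^2}\Big)\quad(n=2k).\tag{2.1}$$

**Definition.** A *bubble* is a metric $b$ on $\mathbb R^n$ that is Euclidean outside the unit ball. Its conformal class extends to $S^n=\mathbb R^n\cup\{\infty\}$. We call $b$ nondegenerate if this class is.

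Let $H$ be the space $H^k$ of the ball of radius 2, again modulo constants in the critical case. Its dual $H^*$ consists of distributions supported in the closed ball. The operator
$$W=\sqrt{\det b}\;P_b-\Delta^k:H\to H^*$$
is bounded and symmetric, and its coefficients are supported in the closed unit ball.

If $b$ is nondegenerate, the Green's operator on $S^n$ induces, by (P2), a symmetric operator $\mathcal G:H^*\to H$. For the Euclidean metric this is convolution with $G_0$. The resolvent identities $\mathcal G=G_0-G_0W\mathcal G=G_0-\mathcal GWG_0$ show that $1+WG_0$ has the inverse $1-W\mathcal G$. Hence
$$T:=(1+WG_0)^{-1}W=W-W\mathcal GW\tag{2.2}$$
is symmetric.

For $f\in H^*$ define the *moment* $\mu(f)=\langle f,1\rangle\in\mathbb R$ if $n>2k$, and $\mu(f)=\langle f,y\rangle\in\mathbb R^n$ if $n=2k$. Expanding $G_0(x-y)$ for large $x$ gives
$$G_0f\ \text{ is visible at }\infty\in S^n\iff\mu(f)\ne0.\tag{2.3}$$

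**Definition.** A *resonant sequence* is a $C^\infty$-convergent sequence of nondegenerate bubbles $b_j$, together with numbers $c_j\to\infty$, such that
$$T_j/c_j\longrightarrow-\sigma\sum_{i=1}^{\rho}f_i\otimes f_i\qquad\text{in operator norm.}$$
Here $\sigma=\pm1$, $f_i\in H^*$, and the moments $\mu_i=\mu(f_i)$ are not all zero. The *rank* of the sequence is the dimension of their span.

After an orthogonal change of the $f_i$, we may and do assume that the $\mu_i$ are pairwise orthogonal and that $\mu_1\neq0$.

Fix a resonant sequence. Let $g$ be a metric on $M$ that is Euclidean in a chart $\Omega$, and let $x_1,\dots,x_S\in\Omega$ be distinct. For $t\in(0,\infty)^S$ put
$$\varepsilon_a=(t_a/c_j)^{1/\gamma}.$$
For large $j$, define $g_{j,t}$ by replacing the coefficients of $g$ in each ball $B(x_a,\varepsilon_a)$ by $b_j((x-x_a)/\varepsilon_a)$. Conformally, this is a connected sum of $M$ with $S$ spheres.

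To describe the limit, choose a basis $u_1,\dots,u_d$ of $\ker E_g$. Choose smooth densities $\kappa_l\in\mathcal H(M)^*$ with $\langle\kappa_l,u_{l'}\rangle=\delta_{ll'}$. The form $E_g+\sum\kappa_l\otimes\kappa_l$ is nondegenerate, and its inverse $G$ satisfies $G\kappa_l=u_l$. By elliptic regularity the Schwartz kernel of $G$ on $\Omega\times\Omega$ is $G_0(x-y)+R(x,y)$ with $R$ smooth. Put
$$K_{aa}=(\ell_{x_a}\otimes\ell_{x_a})R,\qquad K_{ab}=K^\flat(x_a-x_b)+(\ell_{x_a}\otimes\ell_{x_b})R\quad(a\ne b).$$

Write $\xi=(\xi_1,\dots,\xi_S,z)\in(\mathbb R^\rho)^S\times\mathbb R^d$ and $\eta_a=\sum_i\xi_{a,i}\mu_i$. Let $\mathcal M(t)$ be the symmetric matrix of the quadratic form
$$\sigma\sum_a\frac{|\xi_a|^2}{t_a}-\sum_{a,b}\langle\eta_a,K_{ab}\eta_b\rangle-2\sum_{a,l}z_l\langle\eta_a,\ell_{x_a}u_l\rangle .\tag{2.4}$$
Variables $\xi_{a,i}$ with $\mu_i=0$ contribute only an invertible diagonal block. We omit them when computing kernels.

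**Theorem 2.1** (*Gluing Theorem*). *Let $t$ range over a compact subset of $(0,\infty)^S$. For large $j$ there are symmetric matrices $\mathcal M_j(t)$, continuous in $t$, with the following properties. All limits are uniform in $t$.*

1. *$\mathcal M_j(t)\to\mathcal M(t)$.*
2. *There is an isomorphism $\xi\mapsto u$ from $\ker\mathcal M_j(t)$ onto $\ker E_{g_{j,t}}$, and*
$$\big(\partial_{t_a}E_{g_{j,t}}\big)(u,u)=\langle\xi,\partial_{t_a}\mathcal M(t)\,\xi\rangle+o(1)|\xi|^2 .$$
3. *$E_{g_{j,t}}(v,v)\to E_g(v,v)$ for every smooth $v$.*

**Proof.** Define $I_a:\mathcal H(M)\to H$ by $I_au(y)=u(x_a+\varepsilon_ay)$, divided by $\varepsilon_a$ in the critical case. By scaling,
$$E_{g_{j,t}}(u,u)=E_g(u,u)+\sum_a\varepsilon_a^\gamma\langle W_jI_au,I_au\rangle .$$
For smooth $v$ we have $I_av\to\mu^*\ell_{x_a}v$, and the $W_j$ are bounded. This proves (3).

*Reduction to the bubbles.* Put
$$\mathbf Iu=\big((I_au)_a,(\langle\kappa_l,u\rangle)_l\big),\qquad \mathbf W=\mathrm{diag}\big((\varepsilon_a^\gamma W_j)_a,-\mathrm{Id}\big),\qquad\mathbf G=\mathbf IG\mathbf I^* .$$
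The operator of $E_{g_{j,t}}$ is $G^{-1}+\mathbf I^*\mathbf W\mathbf I$. Hence $\Phi\mapsto u=G\mathbf I^*\Phi$ maps $\ker(1+\mathbf W\mathbf G)$ isomorphically onto $\ker E_{g_{j,t}}$. The inverse is $\Phi=-\mathbf W\mathbf Iu$. In particular, the components $\Phi_a$ are smooth and supported in the closed unit ball.

By the homogeneity of $G_0$,
$$\mathbf G=\mathbf G_0+\mathbf R,\qquad\mathbf G_0=\mathrm{diag}\big((\varepsilon_a^{-\gamma}G_0)_a,0\big),$$
where $\mathbf R$ is obtained by rescaling fixed smooth kernels. In the critical case the extra term $\log\varepsilon_a$ drops out, because we work modulo constants.

By Taylor's formula, $\mathbf R$ converges in norm to the symmetric operator $\mathbf R^0$ with blocks $\mu^*K_{ab}\mu$ between the bubbles, $\mu^*\ell_{x_a}u_l$ between the bubbles and $\mathbb R^d$, and $\mathrm{Id}$ on $\mathbb R^d$. Likewise $t_a\partial_{t_a}\mathbf R\to0$.

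By (2.2),
$$1+\mathbf W\mathbf G=(1+\mathbf W\mathbf G_0)(1+\mathbf T\mathbf R),\qquad\mathbf T=\mathrm{diag}\big((t_aT_j/c_j)_a,-\mathrm{Id}\big),$$
and the first factor is invertible.

*Reduction to a matrix.* Put
$$F\xi=\Big(\big(\textstyle\sum_i\xi_{a,i}f_i\big)_a,\,z\Big),\qquad D=\mathrm{diag}\big((\sigma/t_a)_a,\mathrm{Id}\big).$$
Then $\mathbf T=-FD^{-1}F^*+\mathbf S$, with $\mathbf S$ symmetric and $\|\mathbf S\|\to0$. The operator $\mathbf R'=\mathbf R(1+\mathbf S\mathbf R)^{-1}$ is symmetric, and
$$1+\mathbf T\mathbf R=(1-FD^{-1}F^*\mathbf R')(1+\mathbf S\mathbf R).$$
Define
$$\mathcal M_j(t)=D-F^*\mathbf R'F .$$
It converges to $D-F^*\mathbf R^0F=\mathcal M(t)$, which proves (1). The map
$$\xi\mapsto\Phi=(1+\mathbf S\mathbf R)^{-1}F\xi$$
is an isomorphism from $\ker\mathcal M_j(t)$ onto $\ker(1+\mathbf T\mathbf R)$. It satisfies
$$\Phi=F\xi+o(1)|\xi|,\qquad F^*\mathbf R\Phi=D\xi.\tag{2.5}$$

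*The derivative.* Keep this $\Phi$ fixed and let $t$ vary. Since $\Phi$ is smooth, $u(t)=G\mathbf I^*\Phi$ depends smoothly on $t$, and
$$E_{g_{j,t}}(u(t),u(t))=\langle\Phi,\mathbf G\Phi\rangle+\langle\mathbf W\mathbf G\Phi,\mathbf G\Phi\rangle .$$
Apply $t_a\partial_{t_a}$, denoted by a dot, at the original value of $t$. There $u$ lies in the kernel, so the left side gives $\dot E(u,u)$.

On the right, $\mathbf W\mathbf G\Phi=-\Phi$. Moreover, $\dot{\mathbf W}$ and $-\dot{\mathbf G}_0$ are the $a$-th blocks of $\mathbf W$ and $\mathbf G_0$. Thus
$$\dot E(u,u)=-\langle\Phi,\dot{\mathbf G}\Phi\rangle+\langle\dot{\mathbf W}\mathbf G\Phi,\mathbf G\Phi\rangle=-\langle\Phi_a,(\mathbf R\Phi)_a\rangle-\langle\Phi,\dot{\mathbf R}\Phi\rangle .$$
By (2.5) this equals $-\sigma|\xi_a|^2/t_a+o(1)|\xi|^2$, which is (2). ∎

**Definition.** A smooth family of symmetric matrices or forms has a *stable kernel* at $t^0$ if its partial derivatives at $t^0$, restricted to the kernel, span all symmetric bilinear forms on the kernel.

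Such kernels persist in the following sense. Let $\mathcal M$ have a stable kernel of dimension $m$ at $t^0$, and let continuous symmetric matrix families $\mathcal M_j$ converge uniformly to $\mathcal M$ near $t^0$. Then there are $t^j\to t^0$ such that
$$\dim\ker\mathcal M_j(t^j)=m,\qquad\ker\mathcal M_j(t^j)\to\ker\mathcal M(t^0).\tag{2.6}$$
To see this, take Schur complements with respect to $\ker\mathcal M(t^0)$ and its orthogonal complement. They are maps into the symmetric $m\times m$ matrices, and they converge uniformly to a submersion that vanishes at $t^0$. By Brouwer's theorem they have zeros converging to $t^0$.

For distinct points $y_1,\dots,y_S\in\mathbb R^n$, the *flat model* $\mathcal M^\flat(t)$ is the matrix of
$$\sigma\sum_a\frac{|\xi_a|^2}{t_a}-\sum_{a\ne b}\langle\eta_a,K^\flat(y_a-y_b)\eta_b\rangle .$$

**Corollary 2.2.** *Suppose that a flat model has a stable kernel of dimension $m$ at some parameter. Let $g$ be nondegenerate and Euclidean in $\Omega$. Then, for suitable $x_a\in\Omega$ and large $j$, the family $E_{g_{j,t}}$ has a stable kernel of dimension $m$ at some $t$. The index there is at least that of $g$.*

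**Proof.** Put $x_a=x_0+\delta y_a$. Then
$$\delta^\gamma\mathcal M(\delta^\gamma t)=\mathcal M^\flat(t)+O(\delta^\gamma),$$
with an error independent of $t$. By (2.6), $\mathcal M$ has a stable kernel of dimension $m$ at some parameter if $\delta$ is small.

Fix such a $\delta$ and apply (2.6) to the $\mathcal M_j$. Spanning is an open condition, so Theorem 2.1(2) gives stability. The claim on the index follows from Theorem 2.1(3), applied to the negative eigenspaces of $g$. ∎

## 3. The Models

We have to supply a resonant sequence and a flat model with a large stable kernel. We first show that a metric can be flattened near finitely many points without losing control of its kernel.

**Proposition 3.1.** *Let $g_s$, $0\le s\le1$, be a smooth path of metrics on $M$, and fix finitely many points. For small $r$ there are smooth paths $g_{s,r}$ that are flat in the $r$-balls about these points and equal $g_s$ outside the $2r$-balls. As $r\to0$, the following hold.*

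1. *If $s_r\to s$, then any nonzero elements of $\ker E_{g_{s_r,r}}$, suitably normalized, subconverge in $C^1$ to a nonzero element of $\ker E_{g_s}$.*
2. *Eventually $\max_s\dim\ker E_{g_{s,r}}\le\max_s\dim\ker E_{g_s}$.*
3. *If $g_s$ is nondegenerate, then eventually $g_{s,r}$ is nondegenerate with the same index.*
4. *$E_{g_{s,r}}(v,v)\to E_{g_s}(v,v)$ for every smooth $v$.*

**Proof.** Let $g_{\rm eu}$ be the Euclidean metric in $g_s$-normal coordinates at one of the points. Let $\chi$ be a cut-off function that equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. Consider the metrics
$$g_s+\alpha\,\chi(|x|/r)\,(g_{\rm eu}-g_s),\qquad0\le\alpha\le1,$$
and let $g_{s,r}$ be the one with $\alpha=1$.

After rescaling the ball to unit size, the perturbation is $O(r^2)$ in $C^\infty$. Hence the coefficients of the derivatives of order $i$ in $P$ change by $O(r^{2-2k+i})$, on a ball of radius $2r$.

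Choose $p$ with
$$2k-2<n/p<2k-1 .$$
Then $1<p<\infty$, and $W^{2k,p}$ embeds compactly in $C^1$. For $i\ge2$, the Sobolev and Hölder inequalities give
$$\|\nabla^iu\|_{L^p(B_{2r})}\le Cr^{2k-i}\|u\|_{W^{2k,p}} .$$
For $i\le1$ the same bound holds with $r^{n/p}$ in place of $r^{2k-i}$. So the change in $P$ tends to zero in the norm of operators $W^{2k,p}\to L^p$, uniformly in $s$ and $\alpha$. This gives (4).

By the elliptic estimate for $P_{g_s}$, kernel elements of unit $L^2$-norm are bounded in $W^{2k,p}$. In the critical case we take them with mean zero for a fixed measure. Compactness gives (1), and applying it to orthonormal bases gives (2). If $g_s$ is nondegenerate, the same argument shows that no eigenvalue reaches zero for $0\le\alpha\le1$. This gives (3). ∎

**Proposition 3.2.** *There are a metric on $\mathbb R^n$ and a function $v\in C_c^\infty(\mathbb R^n)$ with $\int vPv\,d\mathrm{vol}<0$.*

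**Proof.** If $n=3$, then $k=1$. On a Berger sphere of negative scalar curvature the constant function has negative energy. A point has zero $H^1$-capacity, so we can cut the function off near a point and remove that point.

For $n\ge4$, take the product of hyperbolic spaces of dimensions $2$ and $n-2$, with curvatures $-(n-1)$ and $-(n-1)/(n-3)$. It is diffeomorphic to $\mathbb R^n$ and has $\mathrm{Ric}=-(n-1)g$. The spectrum of its Laplacian is $[(n-1)(n-2)/4,\infty)$.

By (P3), $P$ is a monic polynomial in $\Delta$ whose largest root $n(n-2)/4$ is simple. This root lies in the interior of the spectrum, so the polynomial is negative on part of the spectrum. Since $C_c^\infty$ is a core for $\Delta^k$ on a complete manifold, the claim follows. ∎

A neighborhood of the support of $v$ can be placed inside any ball of any $n$-manifold.

**Proposition 3.3.** *There is a resonant sequence of rank one.*

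**Proof.** *Step 1.* Let $h_s$, $0\le s\le1$, be a smooth path of metrics on $S^n$ of one of the following types.

- **(a)** $E_{h_0}>0$, and $h_1$ has positive index.
- **(b)** All kernels have dimension at most one, and $h_0$, $h_1$ are nondegenerate with different indices.

We claim that there is a resonant sequence, with $\sigma=1$ in case (a) and of rank one in case (b).

The normalized kernel elements of all the $h_s$ form a compact set in $C^1$. So there are finitely many points such that each of these elements is visible at one of them. Flatten the path near these points. By Proposition 3.1, for small $r$ the new path has the same type, and each of its nonzero kernel elements is still visible at one of the points. We keep the notation $h_s$.

Let $s_*>0$ be the first degenerate parameter, and let $s_j\uparrow s_*$. Let $1/c_j$ be the smallest absolute value of an eigenvalue of $h_{s_j}$. In case (a) all eigenvalues of $h_{s_j}$ are positive. In case (b) only one of them tends to zero. After passing to a subsequence, the spectral decomposition of the Green's operators gives
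$$\mathcal G_j/c_j\longrightarrow\sigma\sum_{i=1}^\rho v_i\otimes v_i,\qquad 0\ne v_i\in\ker E_{h_{s_*}}.\tag{3.1}$$
Here $\sigma=1$ in case (a), and $\rho=1$ in case (b).

Choose one of the flattened points at which $v_1$ is visible. By the disc theorem and isotopy extension, its complement can be identified with $\mathbb R^n$, smoothly in $s$ near $s_*$, so that for $|y|\ge1$ the identification is an inversion in the Euclidean chart at that point. After a conformal change, $h_s$ becomes a bubble depending smoothly on $s$.

In (3.1), each $\mathcal G_j/c_j$ is a finite sum of squares of smoothly convergent eigenfunctions, plus an error of norm $o(1)$. So (3.1) persists under these identifications. By (2.2),
$$T_j/c_j\longrightarrow-\sigma\sum_if_i\otimes f_i,\qquad f_i=Wv_i,$$
where $W$ belongs to the limit bubble. Since $v_i=-G_0f_i$, (2.3) shows that $\mu(f_1)\neq0$. This proves the claim.

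*Step 2.* By Proposition 3.2 there is a path of type (a) starting at the round metric. If $n>2k$, the moments are numbers, so the resulting sequence has rank one.

*Step 3.* In the critical case we use this sequence to build a path of type (b). Let $\mu_1$ be a shortest nonzero moment and put $e=\mu_1/|\mu_1|$. Consider the flat model for the three points $-e,0,e$, with $t_1=t_2=t_3=t$. By (2.1) it splits into the blocks
$$t^{-1}+c_0|\mu_1|^2A,\qquad t^{-1}-c_0|\mu_i|^2A\quad(i\ne1),\qquad A=\begin{pmatrix}0&1&\frac14\\1&0&1\\\frac14&1&0\end{pmatrix}.$$
The eigenvalues of $A$ are $-\frac14$ and $(1\pm\sqrt{129})/8$.

Take $t^{-1}=c_0|\mu_1|^2/4$. The first block has the kernel spanned by $(1,0,-1)$. The other blocks are invertible, because either $\mu_i=0$ or $|\mu_i|\ge|\mu_1|$. So the flat model has a one-dimensional kernel. It is stable, since the derivative in $t_1$ does not vanish on it.

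Apply Corollary 2.2 to a round sphere flattened near a point. We obtain a family of metrics on $S^n$ in which a simple eigenvalue crosses zero with nonzero derivative. A short segment of this family is a path of type (b), and Step 1 finishes the proof. ∎

We turn to the matrices. For a finite set $X\subset\mathbb R^3$, let $K_X$ be the matrix with zero diagonal and off-diagonal entries $|x-x'|^{-\gamma}$.

**Proposition 3.4.** *Let $\gamma\ge1$, $\sigma=\pm1$ and $N\ge1$. There are a finite set $X\subset\mathbb R^3$ and a positive diagonal matrix $D$ such that $V=\ker(D-\sigma K_X)$ has dimension at least $N$, and the forms $v\mapsto v(x)^2$, $x\in X$, span all quadratic forms on $V$.*

**Proof.** *Step 1: independence.* Let $Y=\{y_a\}\subset\mathbb R^3$ be finite, and put $k_a(z)=|z-y_a|^{-\gamma}$. We claim that the products $k_ak_b$, $a\le b$, are linearly independent.

Suppose that $\sum c_{ab}k_ak_b=0$ with $c$ symmetric. The leading singularity at $y_a$ gives $c_{aa}=0$.

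For $a\ne b$, let $o$ be the midpoint of $y_a$ and $y_b$, let $h=|y_a-o|$, and let $e$ be a unit vector perpendicular to $y_a-y_b$. On the line $z=o+\zeta e$ we have
$$k_a=k_b=(\zeta^2+h^2)^{-\gamma/2}.$$
For any other point $y\in Y$, the polynomial $|z-y|^2$ in $\zeta$ takes the value
$$|o-y|^2-h^2+2ih\langle e,o-y\rangle$$
at $\zeta=ih$. This vanishes for all admissible $e$ only if $y\in\{y_a,y_b\}$. So a generic $e$ makes all these values nonzero.

Continue the relation analytically in $\zeta$ towards $ih$, avoiding the zeros of the polynomials. It becomes
$$2c_{ab}(\zeta^2+h^2)^{-\gamma}+O\big(|\zeta^2+h^2|^{-\gamma/2}\big)=0 .$$
Hence $c_{ab}=0$.

*Step 2: polygons.* Let $\Pi$ be a regular $q$-gon of side length 1, centered at the origin of the plane $x_3=0$. On the Fourier mode with angle $\theta\in\frac{2\pi}q\mathbb Z$, the matrix $K_\Pi$ has the eigenvalue
$$\phi_q(\theta)=\sum_{j=1}^{q-1}\Big(\frac{\sin(\pi/q)}{\sin(\pi j/q)}\Big)^\gamma\cos j\theta .$$
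The coefficients decrease for $j\le q/2$. By Abel summation, as $q\to\infty$ these values approximate
$$\phi(\theta)=2\sum_{j\ge1}j^{-\gamma}\cos j\theta$$
uniformly for $\theta$ in compact subsets of $(0,2\pi)$.

The function $\phi$ is continuous on $(0,2\pi)$, nonzero, and has mean zero. It therefore takes infinitely many values of each sign. Fix $q$ so large that there are modes $\theta_1,\dots,\theta_N$ for which the numbers $d_r^0=\sigma\phi_q(\theta_r)$ are positive and distinct.

*Step 3: a large kernel.* Let $Y$ be the union of the polygons $\Pi+rLe_3$, $r=1,\dots,N$. Let $K'$ be the direct sum of the $N$ copies of $K_\Pi$, and let $D(d)$ equal $d_r$ on the $r$-th polygon.

We claim that there is $\eta>0$, independent of $L$, with the following property. For every $\mathbb Z_q$-invariant symmetric matrix $B$ on $\mathbb R^Y$ with $\|B\|<\eta$, there is $d\in(0,\infty)^N$ such that
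$$\dim\ker\big(D(d)-\sigma K'-B\big)\ge N.\tag{3.2}$$

On the mode $\theta_r$, this matrix is a Hermitian $N\times N$ matrix within distance $\eta$ of $\mathrm{diag}(d_1-d_r^0,\dots,d_N-d_r^0)$. Choose $\eta$ much smaller than the numbers $d^0_r$ and their mutual distances. On the box $|d_r-d_r^0|\le2\eta$, there is then exactly one eigenvalue $e_r(d)$ near zero. It is continuous in $d$, and
$$|e_r(d)-(d_r-d_r^0)|<\eta .$$
So $d\mapsto d-e(d)$ maps the box into itself. At a fixed point, each of the $N$ modes contains a kernel vector. This proves (3.2).

Fix $L$ so large that $\|K_Y-K'\|<\eta/2$.

*Step 4: stability.* For $z\notin Y$ put $k(z)=(k_a(z))_a\in\mathbb R^Y$. By Step 1, there is a finite set $Z\subset\mathbb R^3\setminus Y$ such that the forms $\langle k(z),v\rangle^2$, $z\in Z$, span all quadratic forms on $\mathbb R^Y$. Enlarge $Z$ to a $\mathbb Z_q$-invariant set.

Put $X=Y\cup Z$. Let $D$ equal $D(d)$ on $Y$ and $1/\tau$ on $Z$, where $\tau>0$ is small. Eliminating the $Z$-variables from $D-\sigma K_X$ leaves $D(d)-\sigma K_Y$, plus a $\mathbb Z_q$-invariant symmetric term that is $O(\tau)$ and independent of $d$. By Step 3 we can choose $d$ so that $\dim V\ge N$.

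An element of $V$ is determined by its restriction $v$ to $Y$. Its value at $z\in Z$ is $\sigma\tau\langle k_\tau(z),v\rangle$, where $k_\tau(z)=k(z)+O(\tau)$. For small $\tau$, the squares of these functionals still span all quadratic forms on $\mathbb R^Y$. Hence they span all quadratic forms on $V$. ∎

**Corollary 3.5.** *For a resonant sequence of rank one, there are flat models with stable kernels of arbitrarily large dimension.*

**Proof.** Place the set $X$ in a three-dimensional subspace of $\mathbb R^n$. In the critical case choose this subspace perpendicular to $\mu_1$, which is possible since $n\ge4$. By (2.1), the flat model is
$$\sigma\,\mathrm{diag}(1/t_x)-c_0|\mu_1|^2K_X .$$
For suitable $t$ this is a nonzero multiple of $D-\sigma K_X$. Its derivative in $t_x$ is a nonzero multiple of the form $v(x)^2$. ∎

## 4. Prescribed Eigenvalues

We prove the main theorem in its local form. Let $g$ be a metric on $M$ and $U\subset M$ an open ball. Assume that
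$$\text{every nonzero element of }\ker E_g\text{ is visible at some point of }U.\tag{4.1}$$
This holds if $g$ is nondegenerate. It also holds if $g$ is real-analytic, because solutions of $P_gu=0$ are then real-analytic. Every closed manifold carries a real-analytic metric.

**Theorem 4.1.** *Let $\nu,N\ge0$, let $\Lambda>0$, and let $\lambda_1\le\dots\le\lambda_N$ lie in $(-\Lambda,\Lambda)$. There is a smooth metric on $M$, equal to a constant multiple of $g$ outside $U$, whose eigenvalues in $[-\Lambda,\Lambda]$ are exactly $\lambda_1,\dots,\lambda_N$ and which has at least $\nu$ eigenvalues below $-\Lambda$.*

Recall that the constants are not counted in the critical case.

**Proof.** Fix a resonant sequence of rank one. Let $\mathcal R$ be the set of metrics that agree with $g$ outside a compact subset of $U$ and have index at least $\nu$. It is nonempty: place $\nu$ disjoint copies of the example of Proposition 3.2 in $U$.

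Every metric in $\mathcal R$ satisfies (4.1). Indeed, a kernel element that is nowhere visible in $U$ vanishes on $U$, or is constant there in the critical case. It then also solves $P_gu=0$.

*A nondegenerate metric.* Choose a metric in $\mathcal R$ whose kernel has the least possible dimension $d$, and suppose that $d>0$. Choose finitely many points of $U$ such that every nonzero kernel element is visible at one of them, and flatten the metric near them.

By Proposition 3.1 the new metric lies in $\mathcal R$, and its kernel has dimension at most $d$, hence exactly $d$. Some kernel element $u$ is visible at one of the chosen points, say $x_1$. Rotate the Euclidean chart so that $\langle\mu_1,\ell_{x_1}u\rangle\ne0$, and attach one bubble at $x_1$.

The matrix (2.4) then has the form
$$\begin{pmatrix}*&w^T\\w&0\end{pmatrix},\qquad0\ne w\in\mathbb R^d .$$
Its kernel has dimension $d-1$. By Theorem 2.1, for large $j$ the glued metric lies in $\mathcal R$ and has a kernel of dimension at most $d-1$. This contradicts the choice of $d$.

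So $\mathcal R$ contains a nondegenerate metric. By Proposition 3.1 we may take it to be flat in a small ball inside $U$.

*A stable kernel.* By Corollaries 3.5 and 2.2, there is a smooth family of metrics $g_t$, equal to $g$ outside $U$, with a stable kernel of dimension $m\ge\max(N,1)$ at some parameter $t^0$. The index at $t^0$ is at least $\nu$.

For $t$ near $t^0$, exactly $m$ eigenvalues are close to zero. All others stay outside a fixed interval $[-c,c]$, and at least $\nu$ of those are negative.

*Prescribing the small eigenvalues.* Let $e_1(t),\dots,e_m(t)$ be an $L^2(g_t)$-orthonormal basis of the spectral subspace of the small eigenvalues, depending smoothly on $t$. These eigenvalues are those of the matrix
$$\Psi(t)=\big(E_{g_t}(e_i(t),e_{i'}(t))\big)_{i,i'} .$$
The $e_i(t^0)$ lie in the kernel. So $\Psi(t^0)=0$, and the partial derivatives of $\Psi$ at $t^0$ are the restrictions of those of $E_{g_t}$ to the kernel. By stability, $\Psi$ is a submersion at $t^0$ into the symmetric $m\times m$ matrices.

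For small $\delta>0$ we can therefore choose $t$ near $t^0$ with
$$\Psi(t)=\delta\,\mathrm{diag}(\lambda_1,\dots,\lambda_N,2\Lambda,\dots,2\Lambda).$$
By (P2), replacing $g_t$ by $\delta^{1/k}g_t$ divides all eigenvalues by $\delta$. If $\delta<c/\Lambda$, this metric has the required properties. ∎

Taking $\lambda_1=\dots=\lambda_N=0$ gives the Corollary of the introduction.
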